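\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\qed}{\hfill\rule{6pt}{6pt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{\Large\bf Addition in Jacobians of smooth tropical plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give an exact local criterion for a function on a smooth tropical plane curve to be the restriction of a tropical polynomial.
We then show that the addition in the Jacobian of every such curve is realized, for all pairs of summands, by stable intersections with curves of explicitly bounded degree through a fixed base divisor.
We finally turn to the hyperelliptic curves of genus $g$ for which Nobe realized the addition by curves of degree about $3g/2$.
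His construction applies to a proportion at most $2^{g+1}/\lfloor g/2\rfloor!$ of the pairs.
For $g\geq2$ we determine, up to an absolute constant factor, the least degree and the least number of base points needed to treat all pairs.
The least degree always exceeds $g(g+1)/2$.
\end{abstract}

\section{Introduction}
The group law of a tropical elliptic curve is a source of piecewise linear dynamical systems.
Translation by a fixed point gives the ultradiscrete QRT maps \cite{Nobe08}, and doubling gives solvable chaotic maps \cite{KNT08}.
As in the classical case, the law can be drawn with lines \cite{Vigeland}.
Some pairs of points, however, are not contained in the stable intersection with any line, and Vigeland slides such a pair along the curve before drawing.

In genus $g$ one adds effective divisors of degree $g$.
Nobe \cite{Nobe11} considered the hyperelliptic spectral curves of the ultradiscrete periodic Toda lattice \cite{IT08}.
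For $2g$ points in generic position and $g\geq2$, he realized the addition by intersection with curves of degree $3g/2$ or $3(g-1)/2$, according to the parity of $g$.
He later applied this idea to the Toda flow \cite{Nobe13}.
Yoshitomi \cite{Yoshitomi} described the Jacobian in terms of stable intersections for plane curves whose cycles form a bouquet once the bridges are contracted.
An orbit of a dynamical system need not stay in generic position, so one wants a construction that works for every pair of summands.
One also wants it on every smooth plane curve.
Classically both are provided by Brill and Noether's method of residuation with adjoint curves; see \cite{Leitenberger} for explicit constructions on plane curves.
The tropical difficulty is that the existence of a rational function on the curve does not provide an auxiliary curve, for which the function has to extend to a \emph{convex} function on the plane.
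Functions on embedded tropical curves are studied algebraically in \cite{Ito,Song}, but we know of no earlier solution of this extension problem with degree bounds.

In this paper we first recall the facts on divisors that we need.
We then solve the extension problem (theorem \ref{thm:criterion}) and bound the cost of the extension by the slopes of the function and the aspect ratio $\rho$ of the faces of the curve (theorem \ref{thm:bound}).
It follows that every complete linear system is cut out by plane curves through a fixed base divisor.
This gives our main result, theorem \ref{thm:main}: on any smooth curve with Newton polygon $\Delta$, the addition of all pairs is realized by curves with Newton polygon $(2\lceil3g\rho\rceil+21g)\Delta$.
Linear growth in $\rho$ cannot be avoided, but it disappears if Vigeland's slides are allowed.
We further show that the genericity hypothesis of \cite{Nobe11} excludes almost all pairs when $g$ is large (proposition \ref{prp:rare}).
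For the same curves we prove that base points are necessary, and we find the optimal degree up to a constant factor (theorem \ref{thm:hyper}).

\section{Divisors on smooth tropical plane curves}
A \textbf{monomial} is a function $c+\ip mz$ of $z\in\mathbb R^2$ with $c\in\mathbb R$ and exponent $m\in\mathbb Z^2$.
A \textbf{tropical polynomial} is a maximum of finitely many monomials.
Its corner locus, with the usual weights, is a tropical curve, and the convex hull of its exponents is its Newton polygon.
The \textbf{degree} is the least $n$ for which this polygon lies in a translate of the triangle with vertices $(0,0),(n,0),(0,n)$.

\begin{dfn}[Smooth curve]
Let $\Delta$ be a lattice polygon and let $F=\max_{m\in\Delta\cap\mathbb Z^2}F_m$, where $F_m$ is a monomial with exponent $m$.
The curve $\bar\Gamma$ of $F$ is \textbf{smooth} if $F$ subdivides $\Delta$ into triangles of area $1/2$.
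\end{dfn}
We fix such a curve, of genus $g\geq1$.
Its unbounded edges are called \textbf{legs}, and the union of its bounded edges is denoted by $\Gamma$.
Lengths $l(e)$ and slopes along edges refer to the lattice length.
The \textbf{faces} are the closed convex sets $\Omega_m=\{F=F_m\}$.
For an edge $e=\Omega_m\cap\Omega_{m'}$ we put $\delta_e=F_m-F_{m'}$.
Its absolute value is the lattice distance from the line spanned by $e$.

Let $A$ be twice the area of $\Delta$.
A convex set containing segments with vectors $u$ and $w$ has area at least $|\det(u,w)|/2$.
The primitive direction $v$ of an edge of $\bar\Gamma$ is a segment of $\Delta$ turned through a right angle, so
\begin{align}
|\ip{m-m'}{v}|\leq A\qquad\mbox{for all $m,m'\in\Delta$}.\label{eq:width}
\end{align}

\begin{dfn}[Rational function]
A \textbf{rational function} on $\Gamma$ or $\bar\Gamma$ is a continuous real function which is piecewise affine, with finitely many pieces and integer slopes.
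We write $\ord_pf$ for the sum of its outgoing slopes at $p$, and $(f)=\sum_p(\ord_pf)\,p$.
Divisors on $\Gamma$ are \textbf{equivalent}, $D\sim D'$, if $D-D'=(f)$ for some $f$.
The set of effective divisors equivalent to $D$ is denoted by $|D|$.
\end{dfn}
A rational function on $\Gamma$ is always extended to $\bar\Gamma$ so as to be constant on each leg.
This does not change its divisor.
By the maximum principle, a bounded rational function is determined by its divisor up to a constant.

If $C$ is the curve of a tropical polynomial $H$, the stable intersection \cite{RST05} is
\begin{align*}
C\cdot\bar\Gamma=(H|_{\bar\Gamma}).
\end{align*}
Indeed, the two sides agree for transversal intersections, and both are continuous under translation of $C$.
The degree of this divisor is the sum of the slopes of $H$ at infinity along the legs.
Taking $H=F$ gives the sum $K$ of all vertices of $\bar\Gamma$.

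\begin{lmm}[See \cite{HMY}]\label{lmm:slope}
Let $L$ be an effective divisor of degree $N$ on $\Gamma$.
If $(f)+L\geq0$, then all slopes of $f$ are at most $N$ in absolute value.
\end{lmm}

(Proof)\quad
For all but finitely many $t$, the absolute values of the slopes at the points of $f^{-1}(t)$ add up to $-\sum_{f(p)>t}\ord_pf\leq N$.
\qed

\begin{dfn}[Break divisor]
Take a spanning tree $T$ of $\Gamma$ and one point on each of the $g$ closed edges outside $T$.
The sum of these points is a \textbf{break divisor}.
It is \textbf{generic} if none of the points is a vertex.
We denote the set of break divisors by $\Gamma_g^+$.
\end{dfn}
A break divisor has at most one point on each open edge.
The classes of degree $g$ form a real torus ${\rm Pic}^g(\Gamma)$, a translate of the Jacobian $J(\Gamma)$.

\begin{thm}[See \cite{MZ,ABKS}]\label{thm:break}
The map $\Gamma_g^+\to{\rm Pic}^g(\Gamma)$ is a homeomorphism.
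The generic break divisors of a spanning tree $T$ form an open cell whose Haar measure is proportional to $\prod_{e\notin T}l(e)$, and the union of these cells is dense and has full measure.
If $D$ is a generic break divisor, then $|D|=\{D\}$.
\qed
\end{thm}

\begin{dfn}[Aspect ratio]
Let $e$ and $e^*$ be distinct parallel edges of one bounded face, and let $\eta$ be the value of $|\delta_e|$ on $e^*$.
The \textbf{aspect ratio} $\rho$ of $\bar\Gamma$ is the maximum of $l(e^*)/\eta$ over all such ordered pairs.
We put $\rho=0$ if there is no such pair.
\end{dfn}

\section{Restrictions of tropical polynomials}
Let $f$ be a rational function on $\bar\Gamma$ which is convex on every edge.
A \textbf{piece} of $f$ is a maximal subinterval $\sigma$ of an edge $e$ on which $f$ is affine.
Let $\Omega$ and $\Omega'$ be the two faces containing $e$.
The slope of $f$ is an integer, so some monomial $\lambda$ agrees with $f$ on $\sigma$.
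By convexity $\lambda\leq f$ on $e$.
Put
\begin{align*}
a_\Omega(\lambda)=\sup_{z\in\partial\Omega\setminus e}\frac{\lambda(z)-f(z)}{|\delta_e(z)|}\in\mathbb R\cup\{\infty\},
\qquad
\nu_\sigma(f)=\lceil a_\Omega(\lambda)\rceil+\lceil a_{\Omega'}(\lambda)\rceil .
\end{align*}
The other choices of $\lambda$ are $\lambda+t\delta_e$ with $t\in\mathbb Z$.
Such a change adds $t$ to one supremum and $-t$ to the other, so $\nu_\sigma(f)$ is well defined.
We set $\nu(f)=\max_\sigma\nu_\sigma(f)$.

\begin{thm}\label{thm:criterion}
Let $f$ be a rational function on $\bar\Gamma$ which is convex on every edge.
\begin{enumerate}
\item[(i)] Suppose that for each piece $\sigma$ a monomial $\lambda_\sigma$ agrees with $f$ on $\sigma$ and is at most $f$ on the boundaries of the two faces containing $\sigma$.
Then $\max_\sigma\lambda_\sigma$ restricts to $f$ on $\bar\Gamma$.
\item[(ii)] For $k\in\mathbb Z$, the function $f+kF|_{\bar\Gamma}$ is the restriction of a tropical polynomial if and only if $k\geq\nu(f)$.
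\end{enumerate}
\end{thm}

(Proof)\quad
(i) We use the standard fact that convexity can be checked locally.
On each face $\Omega$ let $H$ be the maximum of the $\lambda_\sigma$ with $\sigma\subset\partial\Omega$.
It equals $f$ on $\partial\Omega$.
We thus obtain a continuous piecewise affine function $H$ on $\mathbb R^2$ which extends $f$ and is convex on each face.
If $p\in\sigma$ is not a vertex, the two faces containing $\sigma$ form a neighborhood of $p$.
On it $H\geq\lambda_\sigma$, with equality at $p$.
Hence $H$ is convex on every line that meets $\bar\Gamma$ in finitely many points and avoids the vertices.
By continuity $H$ is convex.
A local supporting function of a convex function is a global one, so $H=\max_\sigma\lambda_\sigma$.

(ii) The functions $f$ and $f+kF$ have the same pieces.
For $\sigma\subset\Omega_m\cap\Omega_{m'}$, replace $f$ by $f+kF$ and $\lambda$ by $\lambda+kF_{m'}$.
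Then $a_{\Omega_{m'}}$ is unchanged and $a_{\Omega_m}$ decreases by $k$.
So $\nu(f+kF)=\nu(f)-k$, and we may assume $k=0$.

If $f$ is the restriction of a tropical polynomial, one of its monomials agrees with $f$ on a subinterval of $\sigma$, and hence on $\sigma$.
This monomial is at most $f$ everywhere, so $\nu_\sigma(f)\leq0$.
Conversely, suppose that $\nu_\sigma(f)\leq0$ for all $\sigma$.
Adding a multiple of $\delta_e$ to $\lambda$, we arrange that $\lceil a_\Omega(\lambda)\rceil=0$.
Then $a_{\Omega'}(\lambda)\leq0$ as well, and (i) applies.
\qed

To estimate $\nu(f)$ we describe a face $\Omega$ as seen from one of its edges $e$.
Write $\delta=|\delta_e|$.
The level sets of $\delta$ in $\Omega$, which we call \textbf{slices}, are parallel to $e$.
Their end points trace out one \textbf{arc} from each end point of $e$.
Along an arc $\delta$ increases with positive integer slopes.
Therefore
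\begin{align}
\mbox{the length of an arc from its initial point to $z$ is at most $\delta(z)$.}\label{eq:arc}
\end{align}
The rest of $\partial\Omega\setminus e$ is empty or comes from an edge $e^*$ parallel to $e$.
If $e$ is a leg, so is $e^*$.
If $e$ is bounded, no ray in $\Omega$ is parallel to $e$.
In that case, if $\Omega$ is unbounded, then $\delta$ is unbounded on it and there is no $e^*$.

\begin{thm}\label{thm:bound}
Let $N$ be a positive integer.
Let $f$ be a rational function on $\Gamma$ which is convex on every edge and whose slopes are at most $N$ in absolute value.
\begin{enumerate}
\item[(i)] We have $\nu(f)\leq2\lceil N\rho\rceil+7N$.
\item[(ii)] If $(f)$ has degree at most one on each open edge, then $\nu(f)\leq N(2A+3)$.
\end{enumerate}
\end{thm}

(Proof)\quad
Let $\sigma\subset e$ be a piece.
If $e$ is a leg, take $\lambda$ constant.
By \eqref{eq:arc} we have $\lambda-f\leq N\delta$ on the arc of either face.
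This persists on $e^*$, where $\lambda$, $f$ and $\delta$ are constant.
Hence $\nu_\sigma(f)\leq2N$.

Let now $e=\Omega_m\cap\Omega_{m'}$ be bounded.
Name its end points $V,V'$ so that the slope $s$ of $f$ on $\sigma$ in the direction from $V$ to $V'$ is non-negative.
Let $\Omega_{m''}$ be the third face at $V'$, and let $b\leq f(V')$ be the value at $V'$ of the affine extension of $f|_\sigma$.
By smoothness $F_{m''}-F_m$ has slope $1$ along $e$ towards $V'$, where it vanishes.
So both monomials
\begin{align*}
\lambda=b+s(F_{m''}-F_m),\qquad\lambda'=b+s(F_{m''}-F_{m'})=\lambda+s\delta_e
\end{align*}
agree with $f$ on $\sigma$, and
\begin{align}
\nu_\sigma(f)=\lceil a_{\Omega_m}(\lambda)\rceil+\lceil a_{\Omega_{m'}}(\lambda')\rceil+s.\label{eq:nu}
\end{align}
The first two terms are symmetric, so we only estimate $a_\Omega(\lambda)$ for $\Omega=\Omega_m$.
We have $\lambda(V)\leq f(V)$, and $\lambda\leq b\leq f(V')$ on all of $\Omega$.
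By \eqref{eq:arc} this gives $\lambda-f\leq N\delta$ on the arc from $V'$.
Since $s\geq0$, the minimum of $\lambda$ on a slice is attained on the arc from $V$.

(i) Suppose that $\Omega$ is unbounded.
It contains a ray from $V$, which meets every slice.
The function $\lambda$ is bounded above on this ray, so it does not increase along it.
Thus $\lambda\leq\lambda(V)\leq f(V)$ on the arc from $V$, and $a_\Omega(\lambda)\leq N$.

Suppose that $\Omega$ is bounded, and let $\eta=\max_\Omega\delta$.
Each arc has length at most $\eta$, and $e^*$, if it exists, has length at most $\rho\eta$.
Walking along $\partial\Omega$ from $V'$ we find
\begin{align*}
\lambda-f\leq N(\rho+1)\eta\quad\mbox{on $e^*$},\qquad f(V')-f(V)\leq N(\rho+2)\eta .
\end{align*}
Let $W$ be the last point of the arc from $V$, and let $z$ be a point of this arc with $\delta(z)=\theta\eta$.
The point $(1-\theta)V+\theta W$ lies in the slice of $z$.
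Hence $\lambda(z)\leq(1-\theta)f(V)+\theta f(V')$, and
\begin{align*}
\lambda(z)-f(z)\leq\theta\bigl(f(V')-f(V)\bigr)+N\delta(z)\leq N(\rho+3)\delta(z).
\end{align*}
In all cases $a_\Omega(\lambda)\leq N(\rho+3)$, and \eqref{eq:nu} gives (i).

(ii) By \eqref{eq:width} the slopes of $\lambda$ along the edges are at most $NA$ in absolute value.
So $\lambda-f\leq N(A+1)\delta$ on both arcs.
On $e^*$ the slopes of $\lambda-f$ take one value or two consecutive integer values.
The function is therefore monotone on $e^*$, and its maximum is attained at the end of an arc.
Thus $a_\Omega(\lambda)\leq N(A+1)$, and \eqref{eq:nu} gives (ii).
\qed

For every curve and every $N$, the bound in (i) is optimal up to a factor of $9$.

\begin{prp}
Some function $f$ as in theorem \ref{thm:bound} has $\nu(f)\geq N\max(2,\rho/2)$.
\end{prp}

(Proof)\quad
Take a vertex $V$ on a cycle and $f=-N\min(\varepsilon,{\rm dist}(\cdot,V))$ on $\Gamma$, with $\varepsilon>0$ small.
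Then $\ord_V(f+kF)\leq k-2N$.
Stable intersections are effective, so $\nu(f)\geq2N$.
If $\rho>0$, let $e,e^*$ attain $\rho$.
Let $f$ be $-N$ times the distance to the nearer end point on $e^*$, and $0$ elsewhere.
For the piece $e$ and $\lambda=0$, one supremum is at least $N\rho/2$ and the other is non-negative.
\qed

\section{Realization of addition in smooth tropical plane curves}
\subsection{Unit of addition and inverse elements}
Choose any $\mathcal O\in\Gamma_g^+$.
By theorem \ref{thm:break}, the map $P\mapsto P-\mathcal O$ identifies $\Gamma_g^+$ with $J(\Gamma)$.
The sum $P\boxplus Q$ is the break divisor equivalent to $P+Q-\mathcal O$.

Let $L$ be a divisor of degree $3g$.
We write $P*Q$ for the break divisor equivalent to $L-P-Q$.
It depends continuously on $P$ and $Q$, and it is generic on an open dense set of pairs of full measure.
Comparing classes, we see that
\begin{align}
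P\boxplus Q=(P*Q)*\mathcal O\label{eq:chord}
\end{align}
and that the inverse of $P$ is $P*(\mathcal O*\mathcal O)$.
These formulas hold for every $L$.
We may therefore take $L$ effective and supported on the vertices, whatever the unit is.

\subsection{Tropical curves passing through given points}
In this subsection $L$ is an effective divisor of any degree $N\geq1$, supported on the vertices.
For an integer $k\geq N$ the divisor $B=kK-L$ is effective.

\begin{dfn}[Adjoint curves]
We denote by $\mathcal M(k,L)$ the set of tropical curves $C$ with Newton polygon $k\Delta$ such that
\begin{align*}
C\cdot\bar\Gamma=B+E(C)
\end{align*}
for an effective divisor $E(C)$ supported on $\Gamma$.
\end{dfn}

\begin{thm}\label{thm:residue}
For every $C\in\mathcal M(k,L)$ we have $E(C)\in|L|$.
Conversely, a divisor $E\in|L|$ equals $E(C)$ for some $C\in\mathcal M(k,L)$ in each of the following cases.
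\begin{enumerate}
\item[(i)] $k\geq2\lceil N\rho\rceil+7N$.
\item[(ii)] $k\geq N(2A+3)$, and $E$ has degree at most one on each open edge.
\end{enumerate}
\end{thm}

(Proof)\quad
Let $H$ define $C\in\mathcal M(k,L)$.
On each leg $H-kF$ is affine and has slope $0$ at infinity, so it is constant.
Its restriction to $\Gamma$ therefore has divisor $E(C)-L$.

Conversely let $(f)=E-L$.
The function $f$ is convex on the edges, because $L$ is supported on the vertices.
By lemma \ref{lmm:slope} and theorems \ref{thm:criterion} and \ref{thm:bound}, there is a tropical polynomial $H$ equal to $f+kF$ on $\bar\Gamma$.
The directions of the legs are the outer normals of $\Delta$, and $f$ is bounded.
So all exponents of $H$ lie in $k\Delta$.
For large $c$ the polynomial $\max(H,kF-c)$ has the same restriction and has Newton polygon $k\Delta$.
Its curve cuts out $(f)+kK=B+E$.
\qed

This is a tropical form of the residue theorem of Brill and Noether, and it covers every complete linear system $|D|$.
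Take $N=\deg D+g$ and an effective divisor $D'\sim L-D$.
Then the adjoint curves with $E(C)\geq D'$ cut out exactly $|D|$, residually to $B+D'$.

\begin{rem}\label{rem:ineq}
{\rm
An adjoint curve through a given divisor is found from that divisor alone, by solving max-plus linear inequalities.
Write $H=\max_{m\in k\Delta\cap\mathbb Z^2}(b_m+\ip mz)$.
The order of $H|_{\bar\Gamma}$ at $p$ is a non-decreasing function of the set of exponents that attain the maximum at $p$.
So the order is at least $r$ if and only if
\begin{align*}
\max_{m\in S}(b_m+\ip mp)\leq\max_{m\notin S}(b_m+\ip mp)
\end{align*}
for each set $S$ of exponents that would give an order less than $r$.
The absence of intersection points on an open leg is one more such inequality.
There $p$ is the vertex of the leg, and $S$ is the set of exponents off the corresponding side of $k\Delta$.
}
\end{rem}

\subsection{Realization of addition}
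From now on $\deg L=3g$.

\begin{thm}\label{thm:main}
Let $\bar\Gamma$ be any smooth tropical plane curve of genus $g\geq1$.
Let $L$ be effective and supported on the vertices, and put
\begin{align*}
k=2\lceil3g\rho\rceil+21g,\qquad B=kK-L.
\end{align*}
\begin{enumerate}
\item[(i)] For any effective divisors $P,Q$ of degree $g$ on $\Gamma$ there is a curve $C\in\mathcal M(k,L)$ with $E(C)\geq P+Q$.
For any such $C$, write
\begin{align*}
C\cdot\bar\Gamma=B+P+Q+R.
\end{align*}
There is a curve $\tilde C\in\mathcal M(k,L)$ with $E(\tilde C)\geq R+\mathcal O$.
For any such $\tilde C$, write
\begin{align*}
\tilde C\cdot\bar\Gamma=B+R+\mathcal O+M.
\end{align*}
Then $M$ is an effective divisor of degree $g$ and $M\sim P+Q-\mathcal O$.
\item[(ii)] If $P,Q\in\Gamma_g^+$ and $P\boxplus Q$ is generic, then $M=P\boxplus Q$ for all choices of $C$ and $\tilde C$.
\item[(iii)] There are curves $C_{P,Q}\in\mathcal M(k,L)$, whose coefficients depend continuously on $(P,Q)\in\Gamma_g^+\times\Gamma_g^+$, such that $E(C_{P,Q})=P+Q+P*Q$.
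With $C=C_{P,Q}$ and $\tilde C=C_{P*Q,\mathcal O}$ we have $M=P\boxplus Q$ for all pairs.
\end{enumerate}
\end{thm}

(Proof)\quad
Every class of degree $g$ is effective by theorem \ref{thm:break}.
So every effective divisor of degree $2g$ is contained in a member of $|L|$, and $C$ and $\tilde C$ exist by theorem \ref{thm:residue}.
The same theorem gives $P+Q+R\sim L\sim R+\mathcal O+M$.
This proves (i), and (ii) follows from the last assertion of theorem \ref{thm:break}.

For (iii), let $f_{P,Q}$ have divisor $P+Q+P*Q-L$ and vanish at a fixed vertex.
It is a sum of Green's functions of $\Gamma$ with poles at the points of this divisor.
Hence it depends continuously on $(P,Q)$ in the uniform norm.
For $m\in k\Delta\cap\mathbb Z^2$ put
\begin{align*}
b_m=\inf_{z\in\bar\Gamma}\bigl(f_{P,Q}(z)+kF(z)-\ip mz\bigr).
\end{align*}
This is finite, since $kF-\ip mz$ is bounded below, and it is continuous in $(P,Q)$.
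The polynomial $\max_m(b_m+\ip mz)$ is at most $f_{P,Q}+kF$ on $\bar\Gamma$.
It is at least the polynomial constructed for $f_{P,Q}$ in the proof of theorem \ref{thm:residue}.
So it restricts to $f_{P,Q}+kF$, and we let $C_{P,Q}$ be its curve.
The last assertion is \eqref{eq:chord}.
\qed

Thus the auxiliary curves have degree at most $k$ times that of $\bar\Gamma$.
For a special pair, $C_{P,Q}$ is the limit of the curves of nearby pairs, just as a stable intersection is a limit of transversal ones.

\subsection{Dependence on the edge lengths}
For a fixed polygon $\Delta$, the linear growth in $\rho$ in theorem \ref{thm:main} cannot be improved by another choice of base divisor.

\begin{prp}\label{prp:rho}
Let $L$ be any divisor of degree $3g$ on $\Gamma$, let $B$ be any divisor on $\bar\Gamma$, and let $\Delta'\subset k\Delta$ be a lattice polygon.
Suppose that for all $P,Q\in\Gamma_g^+$ the divisor $B+P+Q+P*Q$ is cut out by a curve with Newton polygon $\Delta'$.
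Then $k\geq\rho/(2A)$.
\end{prp}

(Proof)\quad
We may assume $\rho=l(e^*)/\eta>0$ for parallel edges $e,e^*$ of a bounded face.
Let $W,W'$ be the end points of $e^*$, and let $Z,Z^*$ be the midpoints of $e,e^*$.
Choose a spanning tree which omits $e^*$, and let $D$ consist of one point on each of the other omitted edges.
The pairs $(D+W,D+W')$ and $(D+Z^*,D+Z^*)$ have equivalent sums, so the operation $*$ takes the same value on them.
Let $H_0$ and $H_1$ be the corresponding polynomials.

On $\bar\Gamma$ the function $H_1-H_0$ is bounded and has divisor $2Z^*-W-W'$.
It is therefore constant off $e^*$, and it is lower by $l(e^*)/2$ at $Z^*$.
The increments of $H_0$ and of $H_1$ from $Z$ to $Z^*$ both lie in the interval $\{\ip m{Z^*-Z}:m\in\Delta'\}$.
The vector $Z^*-Z$ is the mean of the displacements along the two arcs from $e$ to $e^*$.
By \eqref{eq:width} and \eqref{eq:arc} the interval has length at most $kA\eta$.
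Hence $l(e^*)/2\leq kA\eta$.
\qed

The edge lengths drop out if we also use the operation of \cite{Vigeland}.
A \textbf{slide} moves two points of one closed edge through equal distances in opposite directions.
The differences produced by slides generate the group of divisors of those rational functions on $\Gamma$ that vanish at all vertices.
Modulo this group, each divisor $D$ is congruent to a unique divisor $D^\flat$ whose part on each open edge $e$ is zero or one point with coefficient $1$.
The position of this point is the sum, modulo $l(e)$, of the positions of the points of $D$ in the open edge, counted with their coefficients.
If $D$ is effective, then $D^\flat$ is obtained by sliding pairs apart until one of the two points reaches a vertex, so it is effective too.

\begin{thm}\label{thm:slide}
Let $L$ be effective and supported on the vertices, and let $k=3g(2A+3)$.
For all $P,Q\in\Gamma_g^+$ there is a curve $C\in\mathcal M(k,L)$ with
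\begin{align*}
(E(C)-P-Q)^\flat=P*Q.
\end{align*}
If $P*Q$ is generic, this equality holds for every $C\in\mathcal M(k,L)$ for which the left-hand side is effective.
\end{thm}

(Proof)\quad
By theorem \ref{thm:residue} (ii) there is a curve $C$ with $E(C)=(P+Q+P*Q)^\flat$.
Then $(E(C)-P-Q)^\flat=(P*Q)^\flat=P*Q$.
For any $C\in\mathcal M(k,L)$ the left-hand side is equivalent to $L-P-Q$, so theorem \ref{thm:break} gives the second assertion.
\qed

\section{Tropical hyperelliptic curves}
Up to a translation, the curves of \cite{IT08,Nobe11} are defined by
\begin{align*}
F=\max(y,-y,h(x)),\qquad h(x)=h_0+\sum_{j=0}^g\max(0,x-x_j),
\end{align*}
where $h_0>0$ and $x_0<\dots<x_g$.
Put $h_j=h(x_j)$ and $d_j=x_j-x_{j-1}$, so that $h_j=h_{j-1}+jd_j$.
The vertices are $V_j=(x_j,h_j)$ and $V_j'=(x_j,-h_j)$; our numbering is opposite to that of \cite{Nobe11}.
The curve consists of the two \textbf{rails} $y=\pm h(x)$, on which the lattice length is measured by $x$, and the $g+1$ vertical \textbf{rungs} $V_jV_j'$.
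The $j$th rung has length $2h_j$ and midpoint $Z_j=(x_j,0)$.
The legs have directions $(-1,0)$, $(-1,0)$, $(1,g+1)$ and $(1,-g-1)$.

\subsection{The curves of degree about $3g/2$}
The auxiliary polynomials of \cite{Nobe11} have the form $\max(a(x),y+b(x))$.
We give $\Gamma_g^+$ the Haar probability measure.
By theorem \ref{thm:break}, any other system of effective representatives agrees with $\Gamma_g^+$ off a null set.

\begin{prp}\label{prp:rare}
Consider the pairs $(P,Q)\in\Gamma_g^+\times\Gamma_g^+$ such that $C\cdot\bar\Gamma\geq P+Q$ for the curve $C$ of some polynomial $\max(a(x),y+b(x))$.
These pairs are not dense, and they lie in a set of measure at most $2^{g+1}/\lfloor g/2\rfloor!$.
\end{prp}

(Proof)\quad
Such a polynomial has only the slopes $0$ and $1$ on a rung.
So $P$ and $Q$ cannot both have a point on the same open rung.
This excludes a non-empty open set.
It also shows that, for generic $P$ and $Q$, each rung belongs to one of their two spanning trees.
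One of these trees then has at least $\lfloor g/2\rfloor+1$ rungs.

A spanning tree with the set of rungs $S=\{s_1<\dots<s_r\}$ omits the other rungs and exactly one rail edge between any two consecutive members of $S$.
The total measure of these trees is thus proportional to
\begin{align*}
w(S)=\prod_{j\notin S}2h_j\prod_{i=2}^r2(x_{s_i}-x_{s_{i-1}}).
\end{align*}
To the right of $x_{s_{i-1}}$ the slope of $h$ is at least $s_{i-1}+1\geq i-1$.
Therefore
\begin{align*}
\frac{w(S)}{w(\{s_1\})}=\prod_{i=2}^r\frac{x_{s_i}-x_{s_{i-1}}}{h_{s_i}}\leq\frac1{(r-1)!}.
\end{align*}
There are at most $2^g$ sets $S$ with a given least element.
So the trees with at least $\lfloor g/2\rfloor+1$ rungs have measure at most $2^g/\lfloor g/2\rfloor!$.
Either member of the pair may be the one with such a tree, which gives the factor $2$.
\qed

\subsection{The least degree}
We now allow arbitrary auxiliary curves, whose Newton polygons may vary with the pair.

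\begin{dfn}[Addition system]
Let $L$ be a divisor of degree $3g$ on $\Gamma$ and $B$ an effective divisor on $\bar\Gamma$.
An \textbf{addition system} of degree $n$ with base divisor $B$ assigns to each $(P,Q)$ in a dense subset of $\Gamma_g^+\times\Gamma_g^+$ a tropical curve $C$ of degree at most $n$ such that
\begin{align*}
C\cdot\bar\Gamma=B+P+Q+R
\end{align*}
for an effective divisor $R\sim L-P-Q$ on $\Gamma$.
It is \textbf{complete} if it is defined for all pairs and $R=P*Q$ always.
\end{dfn}

The answer is governed by the quantity
\begin{align*}
\Lambda=\sum_{j=1}^g\frac{h_j}{d_j}=\frac{g(g+1)}2+\sum_{j=1}^g\frac{h_{j-1}}{d_j},
\end{align*}
which is half the sum of the aspect ratios of the bounded faces, each measured between its two rungs.
In a fixed genus $\Lambda$ takes every value greater than $g(g+1)/2$.

\begin{thm}\label{thm:hyper}
Let $g\geq2$, and put $n_0=3\Lambda+30g(g+1)$, so that $n_0<63\Lambda$.
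\begin{enumerate}
\item[(i)] Every addition system satisfies
\begin{align*}
n\geq\Lambda>\frac{g(g+1)}2,\qquad\deg B\geq2\Lambda-3g>g(g-2).
\end{align*}
\item[(ii)] For every effective $L$ supported on the vertices there is a complete addition system with $n\leq n_0$ and $\deg B\leq2n_0-3g$.
\end{enumerate}
\end{thm}
In particular, no addition system has degree $3g/2$, none is free of base points, and the least degree is not bounded in terms of $g$.
We prove the two parts in the next two subsections.

\subsection{Intersection numbers}
(Proof of theorem \ref{thm:hyper} (i))\quad
Let $H$ define a curve $C$ of the system, and put $E=C\cdot\bar\Gamma$.
Let $\omega(H)$ be the difference between the largest and the smallest $x$-exponent of $H$.
Then $\omega(H)\leq n$.
Adding the slopes of $H$ at infinity along the four legs gives $\deg E\geq2\omega(H)$.
So
\begin{align*}
\omega(H)\leq\omega:=\min\bigl(n,(\deg B+3g)/2\bigr),
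\end{align*}
and it suffices to prove $\omega\geq\Lambda$.

We first recover the values $H(Z_j)$ from $E$.
Consider the function $H(x,h(x))+H(x,-h(x))$ of $x$.
The jump of its derivative at $x$ is the degree of the part of $E$ lying over $x$, because the slopes along a rung cancel when the orders on it are added.
Moreover,
\begin{align*}
\frac{H(V_j)+H(V_j')}2-H(Z_j)=\frac12\sum_pE(p)t_j(p).
\end{align*}
Here $E(p)$ is the coefficient of $p$, and $t_j$ is the continuous function on $\bar\Gamma$ equal to $h_j-|y|$ on the $j$th rung and to $0$ elsewhere.
Hence $H(Z_j)$ differs from
\begin{align*}
u_j(E)=\frac12\sum_pE(p)\bigl(\max(0,x_j-x(p))-t_j(p)\bigr)
\end{align*}
by an affine function of $x_j$.
Put $\tau_j(E)=(u_j(E)-u_{j-1}(E))/d_j$.
Since $H(x,0)$ is convex and its slopes lie in an interval of length $\omega$, we obtain
\begin{align}
\tau_1(E)\leq\tau_2(E)\leq\dots\leq\tau_g(E)\leq\tau_1(E)+\omega.\label{eq:tau}
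\end{align}

If $P*Q$ is generic, then $R=P*Q$.
So \eqref{eq:tau} holds with $E=B+P+Q+P*Q$ for a dense set of pairs.
By continuity it holds for all pairs.

Let $P_0=V_1+\dots+V_g$ and $Q_0=V_1'+\dots+V_g'$.
For $1\leq i\leq g$, let $P_i$ and $Q_i$ arise from them by replacing $V_i$ and $V_i'$ with $Z_i$.
All of these are break divisors for the tree that omits the rungs $1,\dots,g$.
Since $V_i+V_i'\sim2Z_i$, we have $P_i*Q_i=P_0*Q_0$.
The divisors $E_i=B+P_i+Q_i+P_i*Q_i$ therefore satisfy
\begin{align*}
u_i(E_i)=u_i(E_0)-h_i,\qquad u_j(E_i)=u_j(E_0)\quad(j\neq i).
\end{align*}
For $i\geq2$, the inequality $\tau_{i-1}(E_i)\leq\tau_i(E_i)$ reads $\tau_i(E_0)-\tau_{i-1}(E_0)\geq h_i/d_i$.
The last inequality of \eqref{eq:tau} for $E_1$ then gives
\begin{align*}
\omega\geq\tau_g(E_1)-\tau_1(E_1)\geq\tau_g(E_0)-\tau_1(E_0)+\frac{h_1}{d_1}\geq\Lambda .
\end{align*}
\qed

\subsection{Realization of addition}
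(Proof of theorem \ref{thm:hyper} (ii))\quad
Put $N=3g$.
For $0\leq j\leq g$ let
\begin{align*}
\alpha_j^+=12g+3+\left\lceil\frac{3h_{j+1}}{2d_{j+1}}\right\rceil,\qquad
\alpha_j^-=12g+3+\left\lceil\frac{3h_{j-1}}{2d_j}\right\rceil,
\end{align*}
where the last term is omitted in $\alpha_g^+$ and in $\alpha_0^-$.
Define
\begin{align*}
k_j=\alpha_j^++\alpha_j^-,\qquad c(x)=\sum_{j=0}^gk_j\max(0,x-x_j),\qquad B=\sum_{j=0}^gk_j(V_j+V_j')-L.
\end{align*}
The divisor $B$ is effective, and it does not depend on the summands.
Given $P,Q\in\Gamma_g^+$, let $(f)=P+Q+P*Q-L$.
Then $f+c$ has divisor $B+P+Q+P*Q$ on $\bar\Gamma$.
The slopes of $f$ are at most $N$ in absolute value, and $(f)$ has degree at most $3$ on each open edge.
We construct the monomials required by theorem \ref{thm:criterion} (i) for the function $f+c$.

We start with the rails, including the legs.
Write $f^\pm(x)=f(x,\pm h(x))$ and
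\begin{align*}
G^\pm(x,y)=\pm Ny+f^\pm(x)+c(x)-Nh(x).
\end{align*}
The derivative of $f^\pm+c-Nh$ jumps by at least $k_j-3N\geq0$ at $x_j$, and $f^\pm$ is convex between these points.
So $G^\pm$ are tropical polynomials.

Any point $(x,y)\in\bar\Gamma$ with $x\geq x_0$ is joined to $(x,h(x))$ by a path in $\bar\Gamma$ of length at most $h(x)-y$.
This is clear on the upper rail and on the rungs.
From the lower rail, go to the nearest rung on the left, climb it, and return; the bound holds because $h$ has slope at least $1$ for $x>x_0$.
Since $f$ and $h$ are constant on the left legs, it follows that $G^+\leq f+c$ on all of $\bar\Gamma$, with equality on the upper rail.
The same holds for $G^-$ and the lower rail.
The monomials of $G^\pm$ therefore serve for all pieces on the rails.

Now let $\sigma$ be a piece of the $j$th rung, on which $f=b+sy$.
We first bound $s$.
On the compact graph $\Gamma\cap\{x\leq x_j\}$, with orders computed in that graph, integration by parts gives
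\begin{align*}
\sum_pf(p)\ord_py=\sum_py(p)\ord_pf.
\end{align*}
Here $y$ has order $-(j+1)$ at $V_j$, order $j+1$ at $V_j'$, and order $0$ elsewhere.
We have $|y|\leq h_j$.
We also have $\sum_p|\ord_pf|\leq4N$, where $2N$ comes from $(f)$ and $2N$ from the two edges removed to the right of the rung.
So the mean slope of $f$ on the rung is at most $2N/(j+1)$ in absolute value.
It differs from $s$ by at most $3$, whence
\begin{align}
(j+1)|s|\leq2N+3(j+1)\leq9g+3.\label{eq:s}
\end{align}

The function $\varphi=f-b-sy$ is non-negative on the $j$th rung.
On the rail edges that meet this rung, its slopes are at most $N+(j+1)|s|\leq12g+3$ in absolute value, by \eqref{eq:s}.
On a neighboring rung, of length $2h_{j\pm1}$, it is convex and its slope increases by at most $3$ in total.
There it is at least the smaller of its two end values minus $3h_{j\pm1}/2$.
Consequently
\begin{align*}
\varphi\geq-\alpha_j^+(x-x_j)\qquad\mbox{and}\qquad\varphi\geq-\alpha_j^-(x_j-x)
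\end{align*}
on the boundaries of the faces to the right and to the left of the rung, respectively.
Let $t$ be the left derivative of $c$ at $x_j$ plus $\alpha_j^-$, which is also the right derivative minus $\alpha_j^+$.
Then
\begin{align*}
\lambda_\sigma=b+sy+c(x_j)+t(x-x_j)
\end{align*}
agrees with $f+c$ on $\sigma$ and is at most $f+c$ on both boundaries.

By theorem \ref{thm:criterion} (i), the maximum $H$ of all these monomials restricts to $f+c$.
Its $y$-exponents lie in $[-N,N]$.
Put $\kappa=\sum_jk_j$.
The slopes of $H$ are $0$ on the left legs and $\kappa$ on the right legs, so its $x$-exponents lie in $[0,\kappa]$.
The degree of $H$ is thus at most
\begin{align*}
\kappa+2N\leq(24g+6)(g+1)+3\Lambda+2g+6g\leq n_0,
\end{align*}
where the last inequality uses $g\geq2$.
Finally, $\deg B=2\kappa-3g\leq2n_0-3g$.
\qed

\section{Conclusion}
We have realized the addition in the Jacobian of every smooth tropical plane curve by two stable intersections with adjoint curves.
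The construction needs no genericity assumption, and the auxiliary curves can be chosen continuously in the summands.
For a fixed Newton polygon their size has to grow linearly with the aspect ratio, whereas with slides it depends on the polygon alone.
On the hyperelliptic curves of the Toda lattice with $g\geq2$, the least degree of an addition system lies between $\Lambda$ and $63\Lambda$.
We have not optimized this constant.
For general polygons, the factor between the bounds of theorem \ref{thm:main} and proposition \ref{prp:rho} depends on $\Delta$, and the optimal dependence remains open.

Since all pairs are covered, the translation $P\mapsto P\boxplus T$ and the doubling $P\mapsto P\boxplus P$ can now be drawn by intersections along entire orbits, in every genus.

\end{document}
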